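\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Independent resolutions and dimension]{Independent resolutions for totally disconnected dynamical systems: Length and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

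\begin{abstract}
We show that a totally disconnected dynamical system of dynamic asymptotic dimension $d$ has an independent resolution of length at most $d+1$, and that this is optimal for every $d$. We characterize the groups all of whose systems have independent resolutions of finite length. An elementary amenable group has this property if and only if its Hirsch length $h$ is finite, and then length $h+1$ suffices. We also answer two questions of Li and Norling. The minimal length takes every value in $\{0,1,\dots,\infty\}$. For shifts of finite type, it is always finite over $\Zz^d$ but can be infinite over a free group.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

Let a group $\Gamma$ act on a totally disconnected space $\Omega$. If $C_0(\Omega)$ is the C*-algebra of a $\Gamma$-semilattice and $\Gamma$ satisfies the Baum--Connes conjecture with coefficients, then the K-theory of $C_0(\Omega)\rtimes_r\Gamma$ is given by a formula of Cuntz, Echterhoff and Li \cite{CEL}. To reach other systems, Li and Norling \cite{LN1,LN2} resolve $C_0(\Omega)$ by C*-algebras of $\Gamma$-semilattices. For exact groups, such an independent resolution reduces the computation to finitely many six-term exact sequences, provided that it has finite length. So one would like to know when the minimal length $\ell(\Gamma\acts\Omega)$ is finite.

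The main theorem of \cite{LN2}, Theorem~3.3, gives $\ell\le n$ if $C_0(\Omega)$ is presented by a semilattice and a system of finite covers which satisfies three compatibility conditions and has at most $n$ covers for each element. Li and Miller \cite[\S~3]{LM} have recently removed the most restrictive of these conditions and extended the construction to ample groupoids and weak semilattices. Their length bound still needs a presentation with boundedly many covers for each element. It was asked in \cite[Remark~2.3]{LN1} what $\ell$ measures, whether it takes all values, and whether it is finite for shifts of finite type.

Our goal is a criterion which needs no presentation. We introduce the cut dimension of a system, which records how many clopen sets can be moved so that their boundaries along the orbits have no common point. We prove
\[
 \ell(\Gamma\acts\Omega)\le \cut(\Gamma\acts\Omega)+1\le\dad(\Gamma\acts\Omega)+1
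\]
in Theorem~\ref{main} and Corollary~\ref{dad}, where $\dad$ is the dynamic asymptotic dimension of \cite{GWY}. For every finite value of $\dad$ there is a system for which equality holds (Theorem~\ref{sharp}). All terms of our resolution come from a single semilattice, which has finite stabilizers. For torsionfree groups we therefore obtain free actions, as in \cite[\S~5]{LN2}. A homological counterpart of the bound is the vanishing of the homology of free actions above $\dad$, proved in \cite{BDGW}.

If we ask for all systems of a given group at once, the criterion is also necessary. Let $\cut(\Gamma)$ be the cut dimension of the one-point system. For every countable group, we show in Theorem~\ref{groups} that
\[
 \cut(\Gamma)-1\le\sup_\Omega\ell(\Gamma\acts\Omega)\le\cut(\Gamma)+1 .
\]
For an elementary amenable group of Hirsch length $h(\Gamma)$, we deduce in Theorem~\ref{EA} that
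\[
 \ell(\Gamma\acts\Omega)\le h(\Gamma)+1\qquad\text{for every }\Omega .
\]
So if $h(\Gamma)$ is finite, none of the hypotheses on covers in \cite{LN2,LM} is needed for finite length, and no freeness is needed either. If $h(\Gamma)$ is infinite, some system has $\ell=\infty$.

We point out two limitations. For an individual system the criterion is not necessary, so it does not contain those of \cite{LN2,LM}: a full shift over a non-abelian free group has $\ell=0$ and infinite cut dimension. Moreover, for virtually polycyclic groups we show that the largest value of $\ell$ is $h(\Gamma)$ or $h(\Gamma)+1$, but we do not decide which. This lower bound is among the examples in \S~\ref{sec-ex}, together with a shift of finite type over the free group $F_2$ which has $\ell=\infty$.

The method comes from infinite-dimensional topology. The full shift over a Cantor alphabet takes the place of the Hilbert cube, and we prove an analogue of a case of Chapman's complement theorem, following the pattern of Bing shrinking and Klee's trick (see \cite{Ch}). The use of the two-symbol shift as a unit interval is due to Poirier and Salo \cite{PS}. Cut dimension is modelled on the Eilenberg--Otto description of dimension by partitions (see \cite{En}). A related dimension for non-free actions is studied in \cite{HW}.

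\section{Independent resolutions}

Groups are countable and discrete. Semilattices are countable and have a zero. A \emph{system} is an action on a second countable, locally compact, totally disconnected Hausdorff space. A \emph{$\Gamma$-map} is a continuous equivariant map. We write $X^+=X\cup\{0\}$ for the one-point compactification.

For a semilattice $E$, let $\widehat E$ be the space of non-zero homomorphisms $E\to\{0,1\}$ which preserve zero. Then $C^*_u(E)=C_0(\widehat E)$, and the ring $\Zz_0[E]=C_c(\widehat E,\Zz)$ has $E^\times=E\setminus\{0\}$ as a basis. An \emph{independent resolution} of $\Gamma\acts C_0(\Omega)$ is an exact sequence of equivariant $*$-homomorphisms
\[
 \dots\to C^*_u(E_1)\to C^*_u(E_0)\to C_0(\Omega)\to0,
\]
where the $E_k$ are $\Gamma$-semilattices. Its \emph{length} is the least $n\geq 0$ with $E_{n+1}=\{0\}$, or $\infty$ if there is none. By Gelfand duality, a resolution amounts to closed invariant subsets $Y_k$ of $X_k=\widehat{E_k}$ together with equivariant homeomorphisms
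\begin{equation}\label{top}
 Y_0\cong\Omega,\qquad Y_{k+1}\cong X_k\setminus Y_k .
\end{equation}
If the length is $n$, then $Y_n=X_n$. The same data describe exact sequences of the rings $\Zz_0[E_k]$ resolving $C_c(\Omega,\Zz)$. Hence the minimal length $\ell(\Gamma\acts\Omega)$ agrees with the invariant in \cite[Remark~2.3]{LN1}.

Let $I=\{0,1\}^\Gamma$ with the action $(gs)(g')=s(g^{-1}g')$, and let $Q=I^\Nz$. We add and multiply pointwise modulo $2$, so that $Q$ is a module over the ring $I$. The constant elements of $I$ are written $0$ and $1$. Let $E_\Gamma$ be the semilattice of non-empty finite subsets of $\Gamma\times\Nz$ under union, with a zero adjoined (compare \cite[\S~3]{LN1}). Then $\widehat{E_\Gamma}=Q\setminus\{0\}$, and $\Gamma$ acts on $E_\Gamma^\times$ with finite stabilizers.

The $\Gamma$-maps $X\to I$ are precisely the \emph{codes} $x\mapsto(g\mapsto 1_S(g^{-1}x))$ of clopen sets $S\subseteq X$. For a compact system $X$ and a closed invariant set $Z\subseteq X$, this has three consequences.
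\begin{itemize}
\item[(a)] Every $\Gamma$-map from $Z$ to $I^n$ or $Q$ extends to $X$, since clopen subsets of $Z$ do.
\item[(b)] For compact $C\subseteq X\setminus Z$ and finite $F\subseteq\Gamma$, there is a $\Gamma$-map $u\colon X\to I$ which vanishes on $Z$ and has $u(x)\equiv1$ on $F$ for all $x\in C$. Take the code of a clopen neighbourhood of $F^{-1}C$ disjoint from $Z$.
\item[(c)] There is a $\Gamma$-map $q\colon X\to Q$ with $q^{-1}(0)=Z$ which is injective off $Z$ and has infinitely many zero components. As the even components, take the codes of the compact open subsets of $X\setminus Z$. Then $X\setminus Z\cong q(X)\setminus\{0\}$.
\end{itemize}
We call $Z\subseteq Q$ \emph{deficient} if it is closed and invariant, contains $0$, and infinitely many of the coordinate projections $Q\to I$ vanish on it.

\section{From contractions to semilattices}

We first give a condition under which an ideal of $C_u^*(E_\Gamma)$ is again the C*-algebra of a $\Gamma$-semilattice.

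\begin{definition}
A deficient set $Z$ is \emph{cell-like} if for every clopen neighbourhood $O$ of $Z$ in $Q$, there is a $\Gamma$-map $H\colon Z\times I\to Q$ with image in $O$ such that $H(z,1)=z$ and $H(z,0)=0$ for all $z \in Z$.
\end{definition}

Fix a cell-like set $Z$. Let $A$ be the ring of continuous functions $Q\to\Zz/2\Zz$, and let $B$ be the subring of functions which are constant on $Z$.

\begin{lemma}\label{shrink}
For finite sets $\cF\subseteq B$ and $\cG\subseteq A$, there is an equivariant automorphism $\alpha$ of $A$ which fixes $\cF$ pointwise and satisfies $\alpha(\cG)\subseteq B$.
\end{lemma}

\begin{proof}
Choose $n$ and a finite set $W\subseteq\Gamma$ such that the functions in $\cF\cup\cG$ depend only on $x'|_W$, where $x'\in I^n$ consists of the first $n$ coordinates of $x\in Q$. Let $O=\{x: f(x)=f(0)\text{ for all }f\in\cF\}$, and take $H$ for this neighbourhood of $Z$.

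By (a), the map $(z,s)\mapsto H(z,s)'$ extends to $Q\times I$. Its components are codes of clopen sets, so it involves only the first $m$ coordinates of $Q$ for some $m\ge n$. Thus there is a $\Gamma$-map $H'\colon I^m\times I\to I^n$ with $H'(p(z),s)=H(z,s)'$, where $p\colon Q\to I^m$ is the projection. Choose a finite set $W'\supseteq W$ such that $H'(y,s)|_W$ depends only on $(y,s)|_{W'}$, and put $D=(W')^{-1}W'$.

Choose $m+1$ coordinates of index greater than $m$ which vanish on $Z$, and denote them by $(y,s)\in I^m\times I$. Let $\Phi_1\colon Q\to Q$ replace $(y,s)$ by $(y+p(x),s+1)$. To define a second map, put $u=x'-H'(y,s)$. Define $c=c(u,y)\in I$ by letting $c(g)=1$ if and only if $u$ vanishes on $gD$ and $y$ agrees on $gD$ with an element of $p(Z)$. Let $\Phi_2\colon Q\to Q$ replace $s$ by $s+c$ and $x'$ by $u+H'(y,s+c)$. As $\Phi_2$ does not change $u$ and $y$, it is an involution, and so is $\Phi_1$. Both are $\Gamma$-maps. Put $\alpha(f)=f\circ\Phi_2\circ\Phi_1$.

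At a point $\Phi_1(z)$ with $z\in Z$, we have $y=p(z)$ and $s=1$, hence $u=0$ and $c=1$. So $(\Phi_2\Phi_1(z))'=H(z,0)'=0$. This gives $\alpha(\cG)\subseteq B$.

Let $f\in\cF$. Clearly $f\circ\Phi_1=f$. If $c$ vanishes on $W'$, then $\Phi_2$ does not change $x'|_W$. Otherwise $c(g)=1$ for some $g\in W'$. Since $W'\subseteq gD$, we see that $u$ vanishes on $W$ and that $y$ agrees on $W'$ with $p(z)$ for some $z\in Z$. The old and new values of $x'|_W$ are then those of $H(z,s)$ and $H(z,s+c)$. Both points lie in $O$, so $f(\Phi_2(x))=f(0)=f(x)$.
\end{proof}

\begin{proposition}\label{complement}
If $Z$ is cell-like, then $Q\setminus Z$ is equivariantly homeomorphic to $Q\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $A=\{a_1,a_2,\dots\}$ and $B=\{b_1,b_2,\dots\}$. We construct equivariant automorphisms $\theta_n$ of $A$ with $\theta_n(a_i)\in B$ for $i\le n$. Start with the identity $\theta_0$. Given $\theta_{n-1}$, apply Lemma~\ref{shrink} to
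\[
 \cF=\{\theta_{n-1}(a_i):i<n\}\cup\{b_1,\dots,b_n\},\qquad\cG=\{\theta_{n-1}(a_n)\},
\]
and put $\theta_n=\alpha\theta_{n-1}$. Both $\theta_n(a_i)$ and $\theta_n^{-1}(b_i)$ are independent of $n\ge i$. So the pointwise limit of the $\theta_n$ is an equivariant isomorphism $A\cong B$. Dually, $Q/Z\cong Q$. The image of the point $Z$ is a fixed point of $Q$, and subtracting it is an equivariant homeomorphism which moves it to $0$.
\end{proof}

\section{Existence of finite length independent resolutions}

Let $L\subseteq\Gamma$ be finite with $1\in L$, and let $s,t\in I$. We say that $s$ \emph{follows} $t$ at $g$ if $s(g)=t(g)$ or $t$ is not constant on $gL$. If this holds for all $g\in\Gamma$, we call $s$ an \emph{$L$-perturbation} of $t$.

\begin{definition}\label{cut}
The \emph{cut dimension} $\cut(\Gamma\acts\Omega)$ is the least $d\ge0$ with the following property, or $\infty$ if there is none. For every finite $R\subseteq\Gamma$ and compact $K\subseteq\Omega$, there are a finite set $L\ni1$ and a $\Gamma$-map $\sigma=(\sigma_0,\dots,\sigma_d)\colon\Omega\times I^{d+1}\to I^{d+1}$ such that for all $(\omega,t)$:
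\begin{itemize}
\item[(i)] each $\sigma_i(\omega,t)$ is an $L$-perturbation of $t_i$;
\item[(ii)] if $\omega\in K$, then some $\sigma_i(\omega,t)$ is constant on $R$.
\end{itemize}
If $\Omega$ is a point, we write $\cut(\Gamma)$.
\end{definition}

Since $\sigma$ may ignore $\omega$, we always have $\cut(\Gamma\acts\Omega)\le\cut(\Gamma)$.

Given $\Omega$, we use (c) to identify $\Omega^+$ with a deficient set $Z_0$. Given $Z_k$, we apply (c) to $Z_k\subseteq Q$, obtain $q_k\colon Q\to Q$, and put $Z_{k+1}=q_k(Q)$. All $Z_k$ are deficient, and
\begin{equation}\label{Zk}
 Z_0\setminus\{0\}=\Omega,\qquad Z_{k+1}\setminus\{0\}\cong Q\setminus Z_k .
\end{equation}
The next lemma says that an attempt to contract $Z_k$ need only fail where $k+1$ boundaries meet. It is important that $R$ and $K$ are chosen before $L$ and $V$.

\begin{lemma}\label{contract}
For every $k\ge0$ and every clopen neighbourhood $O$ of $Z_k$, there are a finite set $R\subseteq\Gamma$ and a compact set $K\subseteq\Omega$ with the following property. For every finite $L\ni1$ and every clopen $V\subseteq Q$ containing $K$, there are $\Gamma$-maps
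\[
 \mu\colon Z_k\to Q,\qquad t_1,\dots,t_k\colon Z_k\to I,\qquad H\colon Z_k\times I^{k+1}\to Q
\]
such that for all $z \in Z_k$ and $s=(s_0,\dots,s_k)$:
\begin{itemize}
\item[(1)] $H(z,s)=z$ if $s_0=1$, and $H(z,s)=0$ if $s_0=0$.
\item[(2)] Suppose that $s_i$ is an $L$-perturbation of $t_i(z)$ for $1\le i\le k$. If $\mu(z)\notin V$, or if one of $s_0,\dots,s_k$ is constant on $R$, then $H(z,s)\in O$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $n$ and a finite set $W\ni1$ such that membership in $O$ depends only on the restrictions of the first $n$ coordinates to $W$. Write $x\approx y$ if these restrictions agree for $x$ and $y$.

For $k=0$, take $R=W$, $K=\{z\in Z_0:z\not\approx0\}$, $\mu(z)=z$ and $H(z,s_0)=s_0z$. In the situation of (2), we have $H(z,s_0)\approx z$ or $H(z,s_0)\approx0$.

Now assume the lemma for $k$, and let $O$ be a neighbourhood of $Z_{k+1}$. Write $q=q_k$. The set $O_1=\{x:q(x)\approx0\}$ is a clopen neighbourhood of $Z_k$. Take $R$ and $K$ for $O_1$. We show that $R\cup W$ and $K$ work for $O$.

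Given $L$ and $V$, take $\mu,t_1,\dots,t_k,H$ for $O_1$. Using (a), extend $\mu$ and the $t_i$ to $Q$. Extend $H$ first to $Q\times\{0,1\}\times I^k$ by the formulas in (1), and then to $Q\times I^{k+1}$. By (2) and compactness, there are a clopen set $N$ with $Z_k\subseteq N\subseteq O_1$ and a finite set $D\subseteq\Gamma$ with the following property:
\begin{itemize}
\item[($*$)] Suppose that $x\in N$ and that $s_i$ follows $t_i(x)$ at every $g\in D$, for $1\le i\le k$. If $\mu(x)\notin V$, or if one of $s_0,\dots,s_k$ is constant on $R$, then $H(x,s_0,\dots,s_k)\in O_1$.
\end{itemize}
Enlarge $D$ so that it contains $W$ and so that membership in $V$ depends only on restrictions to $D$. Applying (b) twice, we find $\Gamma$-maps $t,u\colon Q\to I$ vanishing on $Z_k$ such that
\[
 x\notin N\ \Longrightarrow\ t(x)\equiv1\text{ on }WL,\qquad\quad
 t(x)\not\equiv0\text{ on }WL\ \Longrightarrow\ u(x)\equiv1\text{ on }DL .
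\]
Define $\mu'(q(x))=u(x)\mu(x)$, $t_i'(q(x))=u(x)t_i(x)$ for $i\le k$, and $t'_{k+1}(q(x))=t(x)$. With $w=s_{k+1}u(x)$, put
\[
 H'(q(x),s)=w\cdot q(H(x,s_0,\dots,s_k))+(1-w)s_0\cdot q(x).
\]
All right hand sides vanish for $x\in Z_k$. So these are well-defined $\Gamma$-maps on $Z_{k+1}$ and $Z_{k+1}\times I^{k+2}$. Property (1) is immediate. Under the assumptions of (2) for the new data, there are three cases.

If $s_{k+1}\equiv0$ on $W$, then $t(x)\not\equiv1$ on $WL$. So $x\in N$, and $H'(q(x),s)\approx s_0q(x)\approx0$.

If $s_{k+1}\equiv1$ on $W$, then $t(x)\not\equiv0$ on $WL$. So $w\equiv1$ on $W$, and $H'(q(x),s)\approx q(H(x,s_0,\dots,s_k))\in Z_{k+1}$.

If $s_{k+1}$ is not constant on $W$, then $t(x)$ is not constant on $WL$. So $x\in N$ and $u(x)\equiv1$ on $DL$. Hence $t_i'(q(x))$ and $\mu'(q(x))$ agree on $DL$ with $t_i(x)$ and $\mu(x)$. As $s_{k+1}$ is not constant on $R\cup W$, the assumptions of ($*$) hold. Thus $q(H(x,s_0,\dots,s_k))\approx0\approx q(x)$, and $H'(q(x),s)\approx0$.

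In each case $H'(q(x),s)\in O$.
\end{proof}

\begin{theorem}\label{main}
If $\cut(\Gamma\acts\Omega)= d<\infty$, then there is an independent resolution
\[
 0\to C^*_u(E_{d+1})\to\dots\to C^*_u(E_0)\to C_0(\Omega)\to0
\]
with $E_0=\dots=E_{d+1}=E_\Gamma$. In particular, $\ell(\Gamma\acts\Omega)\le d+1$.
\end{theorem}

\begin{proof}
By \eqref{top}, \eqref{Zk} and Proposition~\ref{complement}, it suffices to show that $Z_d$ is cell-like. Given $O$, take $R$ and $K$ from Lemma~\ref{contract}, and then $L$ and $\sigma$ from Definition~\ref{cut}.

Extend the function $\sigma_i(\omega,t)(1)-t_i(1)$ from the compact set $R^{-1}K\times I^{d+1}$ to a locally constant function $\eta_i$ on $Q\times I^{d+1}$. After multiplying by an indicator function, we may assume that $\eta_i$ vanishes whenever $t_i$ is constant on $L$. Then
\[
 \tilde\sigma_i(x,t)(g)=t_i(g)+\eta_i(g^{-1}x,g^{-1}t)
\]
is an $L$-perturbation of $t_i$, and it agrees with $\sigma_i(x,t)$ on $R$ for $x\in K$. Let $V$ be the set of $x\in Q$ such that for every $t$, some $\tilde\sigma_i(x,t)$ is constant on $R$. This set is clopen and contains $K$. Take $\mu,t_i,H$ for $L$ and $V$. By (1) and (2), the map
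\[
 Z_d\times I\to Q,\qquad(z,s_0)\mapsto H\big(z,\tilde\sigma(\mu(z),s_0,t_1(z),\dots,t_d(z))\big)
\]
has image in $O$, and it sends $(z,1)$ to $z$ and $(z,0)$ to $0$.
\end{proof}

Let us compare cut dimension with dynamic asymptotic dimension. For $F\subseteq\Gamma$, an \emph{$F$-chain} in a set $U$ is a sequence $x,g_1x,g_2g_1x,\dots,g_n\cdots g_1x$ in $U$ with $n\geq 0$ and all $g_j\in F$. Its \emph{displacement} is $g_n\cdots g_1$. By definition \cite[\S~2]{GWY}, $\dad(\Gamma\acts\Omega)\le d$ if for every finite $F$, every compact set is covered by open sets $U_0,\dots,U_d$ in each of which the $F$-chains have only finitely many displacements.

We will use the following construction twice. Let $R\ni1$ be finite and symmetric, and suppose that the displacements of $R^2$-chains in $U$ lie in a finite symmetric set $M\ni1$. The \emph{saturation} of a set $O$ along $U$ is
\[
 S=O\cup R\cdot\{x\in U: x\text{ is joined to a point of }RO\text{ by an $R^2$-chain in }U\}.
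\]
We have $O\subseteq S\subseteq RMRO$. For $x\in U$, the set $Rx$ is contained in $S$ or disjoint from $S$. Since chains with at most $|M|$ points suffice, $S$ is a finite union of finite intersections of translates of $O$ and $U$.

\begin{corollary}\label{dad}
We have $\cut(\Gamma\acts\Omega)\le\dad(\Gamma\acts\Omega)$, and hence $\ell(\Gamma\acts\Omega)\le\dad(\Gamma\acts\Omega)+1$.
\end{corollary}

\begin{proof}
We may assume that $R$ in Definition~\ref{cut} is symmetric and contains $1$. Cover $K$ by sets $U_0,\dots,U_d$ as above for $F=R^2$, and shrink them to compact open sets. Let $\sigma_i$ be the code of the saturation of $\{(\omega,t):t_i(1)=1\}$ along $U_i\times I^{d+1}$. Then (i) and (ii) hold with $L=RMR$, where $M$ is chosen to work for all $U_i$.
\end{proof}

\begin{corollary}\label{cd}
If $\Lambda$ is a quotient of a subgroup of $\Gamma$, then $\cd_\Qz\Lambda\le\cut(\Gamma)+1$. In particular, $\cut(\Gamma)=\infty$ if $\Gamma$ contains $F_2$.
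\end{corollary}

\begin{proof}
Cut dimension does not increase on passing to a quotient $\Gamma/N$, since we can restrict $\sigma$ to the $N$-fixed points. The same holds for a subgroup $\Gamma_0$: use $t\mapsto\sigma(t\circ\rho)|_{\Gamma_0}$, where $\rho\colon\Gamma\to\Gamma_0$ is a $\Gamma_0$-equivariant retraction of sets. Now apply Theorem~\ref{main} to $\Lambda$ acting on a point. This resolves $\Qz$ by copies of the $\Qz\Lambda$-module $\Qz[E_\Lambda^\times]$, which is projective because the stabilizers are finite. Finally, every $\Zz^n$ is a quotient of a subgroup of $F_2$.
\end{proof}

\section{From independent resolutions to cut dimension}

For the converse we use almost invariant functions, in the spirit of the Higson corona. Fix a free ultrafilter $\cU$ on $\Nz$. For a compact metrizable $\Gamma$-space $X$, let $\Xi(X)=\Xi_\Gamma(X)$ be the spectrum of the fixed point algebra $(C(X)_\cU)^\Gamma$ of the ultrapower. This is a covariant functor to compact Hausdorff spaces, and it sends a finite space with trivial action to itself.

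\begin{lemma}\label{exact}
Let $A\subseteq X$ be closed, invariant and non-empty. Then $\Xi(A)$ is a closed subspace of $\Xi(X)$, and $\Xi(X/A)=\Xi(X)/\Xi(A)$. If finitely many such sets $A_i$ cover $X$, then the $\Xi(A_i)$ cover $\Xi(X)$.
\end{lemma}

\begin{proof}
Ultrapowers preserve short exact sequences, so the restriction map $(C(X)_\cU)^\Gamma\to(C(A)_\cU)^\Gamma$ has kernel $(C_0(X\setminus A)_\cU)^\Gamma$. To see that it is onto, lift a representing sequence to a bounded sequence $(f_j)$ in $C(X)$. The ideal $C_0(X\setminus A)$ has an asymptotically invariant approximate unit \cite[Lemma~1.4]{Ka}. If we take $u_j$ sufficiently far out in it, then $((1-u_j)f_j)$ is an invariant lift. This proves the first two claims. The last one holds because the norm on $C(X)_\cU$ is the maximum of the norms of the restrictions to the $A_i$.
\end{proof}

The \emph{faces} of $I^m$ are the sets $\{t_i=0\}$ and $\{t_i=1\}$, and $\partial I^m$ is their union. On $\Rz^m$ we use the maximum norm.

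\begin{lemma}\label{slow}
Suppose that $\varphi\colon\Xi(I^{d+1})\to\Rz^{d+1}$ is continuous with $|\varphi|\ge1$, and that for all $i$ we have $\varphi_i\le-1$ on $\Xi(\{t_i=0\})$ and $\varphi_i\ge1$ on $\Xi(\{t_i=1\})$. Then $\cut(\Gamma)\le d$.
\end{lemma}

\begin{proof}
Let $R$ be finite. Approximating a suitable term of a sequence representing $\varphi$, we find a locally constant $\psi\colon I^{d+1}\to\Rz^{d+1}$ with the following properties: $|\psi|>\frac12$; $\psi_i<0$ on $\{t_i=0\}$ and $\psi_i>0$ on $\{t_i=1\}$; and $|\psi(g^{-1}t)-\psi(t)|<\frac12$ for all $t$ and all $g\in R$. Let $\sigma_i$ be the code of $\{\psi_i>0\}$. If $\psi(t)$ depends only on $t|_L$, with $1\in L$, then $\sigma_i(t)$ is an $L$-perturbation of $t_i$. It is constant on $R$ whenever $|\psi_i(t)|>\frac12$.
\end{proof}

\begin{proposition}\label{converse}
We have $\cut(\Gamma)\le\ell(\Gamma\acts I\setminus\{0,1\})+1$.
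\end{proposition}

\begin{proof}
Take a resolution of $I\setminus\{0,1\}$ of length $n$, in the form \eqref{top}. Put $X_{-1}^+=I$ and $Y_{-1}^+=\{0,1\}$, so that $X_k^+/Y_k^+=Y_{k+1}^+$ for all $k\ge-1$.

We first construct $\Gamma$-maps
\[
 G_m\colon(I^m,\partial I^m)\to(X_{m-2}^+,Y_{m-2}^+),\qquad m\ge1 .
\]
Let $G_1$ be the identity. Given $G_m$, let $\gamma_m\colon I^m/\partial I^m\to Y_{m-1}^+\subseteq X_{m-1}^+$ be the induced map. The space $X_{m-1}^+$ consists of all zero-preserving homomorphisms $E_{m-1}\to\{0,1\}$, so it is closed under pointwise infima of non-empty families. We may therefore put
\[
 G_{m+1}(t,s)=\inf_{t'\in I^m}\gamma_m\big(st+(1-s)t'\big)\qquad(t\in I^m,\ s\in I).
\]
This map is equivariant. It is continuous because its value at $e\in E_{m-1}$ is the minimum over a compact space of a locally constant function of $(t,s,t')$. We have $G_{m+1}(t,1)=\gamma_m(t)$. Moreover, $G_{m+1}(t,s)=0$ if $s=0$ (take $t'=0$) or if $t\in\partial I^m$ (take $t'=t$). Thus
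\begin{equation}\label{faces}
 G_{m+1}|_{\partial I^{m+1}}=\gamma_m\circ\kappa,
\end{equation}
where $\kappa\colon\partial I^{m+1}\to I^m/\partial I^m$ collapses all faces except $\{s=1\}$.

Choose a continuous $f\colon\Xi(I)\to[-1,1]$ with values $-1$ and $1$ at the points $\Xi(\{0\})$ and $\Xi(\{1\})$. Composing with the projections gives $f_m\colon\Xi(I^m)\to D_m=[-1,1]^m$. It maps $\Xi$ of each face into the corresponding face of $D_m$. We claim that there are continuous maps $F_m\colon\Xi(Y^+_{m-2})\to\partial D_m$ such that
\begin{equation}\label{homotopy}
 F_m\circ\Xi(G_m)\simeq f_m\quad\text{as maps }\Xi(\partial I^m)\to\partial D_m .
\end{equation}
For $m=1$, restrict $f$. Given $F_m$, use Tietze's theorem to extend it to a map $\Xi(X^+_{m-2})\to D_m$, and to extend \eqref{homotopy} to a homotopy between the resulting maps $\Xi(I^m)\to D_m$. By Lemma~\ref{exact}, we obtain maps
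\[
 \bar F\colon\Xi(Y_{m-1}^+)\to D_m/\partial D_m,\qquad\bar f\colon\Xi(I^m/\partial I^m)\to D_m/\partial D_m
\]
with $\bar F\circ\Xi(\gamma_m)\simeq\bar f$. The map $\kappa_D\colon\partial D_{m+1}\to D_m/\partial D_m$ which collapses all faces except $D_m\times\{1\}$ is a homotopy equivalence. Checking on each face, we see that $\bar f\circ\Xi(\kappa)=\kappa_D\circ f_{m+1}$. By \eqref{faces}, we can take for $F_{m+1}$ the composition of $\bar F$ with a homotopy inverse of $\kappa_D$. This proves the claim.

Now let $m=n+2$. Since $Y_n=X_n$, the left side of \eqref{homotopy} is defined on all of $\Xi(I^m)$, with values in $\partial D_m$. By Borsuk's homotopy extension theorem, $f_m|_{\Xi(\partial I^m)}$ also extends to a map $\Xi(I^m)\to\partial D_m$. Lemma~\ref{slow} gives $\cut(\Gamma)\le n+1$.
\end{proof}

Together with Theorem~\ref{main}, this proves the following result.

\begin{theorem}\label{groups}
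For every countable group $\Gamma$,
\[
 \cut(\Gamma)-1\le\ell(\Gamma\acts I\setminus\{0,1\})\le\sup_\Omega\ell(\Gamma\acts\Omega)\le\cut(\Gamma)+1 .
\]
In particular, the following are equivalent:
\begin{itemize}
\item[(i)] Every system $\Gamma\acts\Omega$ has an independent resolution of finite length.
\item[(ii)] The two-symbol shift with its two fixed points removed has one.
\item[(iii)] $\cut(\Gamma)<\infty$.
\end{itemize}
\end{theorem}

\section{The case of elementary amenable groups}

We estimate $\dim\Xi_\Gamma(X)$ one extension at a time. This leads to actions of $\Zz$ on spaces of positive dimension.

A compact Hausdorff space $T$ has $\dim T\le d$ if and only if the nowhere vanishing maps are dense in $C(T,\Rz^{d+1})$ (see \cite[Proposition~1.1]{BP}). In that case, pushing an approximation radially out of the unit ball shows that for every $f\in C(T,\Rz^{d+1})$ there is a continuous $\varphi$ with
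\begin{equation}\label{E}
 |\varphi-f|\le2\quad\text{and}\quad|\varphi|\ge1\quad\text{everywhere}.
\end{equation}
Conversely, if \eqref{E} can be solved for a dense set of maps $f$, then rescaling shows that $\dim T\le d$.

We also use the following facts about separable metrizable spaces \cite[Chapter~1]{En}. A countable union of closed sets of dimension at most $k$ has dimension at most $k$. A zero-dimensional subset lies in a zero-dimensional $G_\delta$-set, and every closed set has arbitrarily small open neighbourhoods whose boundaries miss that subset. Passing to the orbit space of a finite group does not raise dimension. Finally, in a space of dimension at most $k$, any $k+1$ pairs of disjoint closed sets can be enlarged to pairs of disjoint closed sets which together cover the space.

The proof of the next lemma combines markers, as for instance in \cite{Sz}, with the covering trick of Kolmogorov and Ostrand \cite{Os}.

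\begin{lemma}\label{Z}
Let $\tau$ be a homeomorphism of a compact metrizable space $T$ with $\dim T\le k$, and let $f\colon T\to\Rz^{k+2}$ be continuous and $\tau$-invariant. For every $r\ge1$, there is a solution $\varphi$ of \eqref{E} with $|\varphi\circ\tau-\varphi|\le2/r$.
\end{lemma}

\begin{proof}
For $S\subseteq T$, write $[n]S=\bigcup_{|j|\le n}\tau^jS$. Chains will have steps of size at most $2r$, and $i$ runs through $0,\dots,k+1$. Put $c=2r(k+1)$, and fix $n$ with $\lfloor n/(2r)\rfloor>3(k+1)(2c+1)$.

\emph{First step: there are invariant sets $T_i$ of dimension at most zero such that every point lies in at least two of them.} In an invariant subspace of dimension $j\geq 0$, choose a countable basis whose relative boundaries have dimension less than $j$. The union of all translates of these boundaries has dimension less than $j$, and its complement in the subspace has dimension at most zero. By induction, $T$ is covered by invariant sets $T_0,\dots,T_k$ of dimension at most zero. Enlarging them and intersecting all translates, we may assume that they are $G_\delta$-sets. Let $T_{k+1}$ consist of the points which lie in exactly one of them. It is the union of the $F_\sigma$-sets $T\setminus\bigcup_{b\le k,\,b\ne a}T_b\subseteq T_a$, so it also has dimension at most zero.

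\emph{Second step: removing short periods.} Put $A_i=\{f_i\ge1\}$, $B_i=\{f_i\le-1\}$ and $P=\{x:\tau^{n!}x=x\}$. As $\dim(P/\Zz)\le k$, we can enlarge the $(A_i,B_i)$ to pairs of disjoint closed invariant sets which together cover $P$. Replace these by closed neighbourhoods, again called $A_i$ and $B_i$, so small that $[3n+4r]A_i\cap B_i=\emptyset$. The complement $Y$ of the union of their interiors is compact and disjoint from $P$.

\emph{Third step: markers.} Fix $a\le k$. Cover $Y$ by finitely many open sets $W_l$ with $\partial W_l\cap T_a=\emptyset$ and $\tau^jW_l\cap W_l=\emptyset$ for $0<j\le n$. Put $V_l=W_l\setminus[n]\overline{V_1\cup\dots\cup V_{l-1}}$ and $V^a=\bigcup_lV_l$. Then $\tau^jV^a\cap V^a=\emptyset$ for $0<j\le n$. As all boundaries involved miss $T_a$, we also have $Y\cap T_a\subseteq[n]V^a$. So the open set $V=V^0\cup\dots\cup V^k$ is visited at most $k+1$ times in $n$ consecutive steps of any orbit, and $Y\subseteq[n]C$ for some compact $C\subseteq V$.

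Choose open sets $N_0,\dots,N_{k+2}$ with $C\subseteq N_0$, $[2r]\overline{N_i}\subseteq N_{i+1}$ and $\overline{N_i}\subseteq[2ri]V$. Put
\[
 U_i=\overline{N_i}\cup(Y\setminus N_{i+1}).
\]
Every point of $Y$ lies in all but at most one of the $U_i$.

We claim that chains in $U_i$ have displacement at most $3n$ in absolute value. Such a chain stays in one of the two parts of $U_i$. The first part lies in $[c]V$, so it is visited at most $3(k+1)(2c+1)$ times in $n$ consecutive steps. By the choice of $n$, a chain there has displacement less than $n$. A chain in the second part with displacement greater than $3n$ would contain a point $y\in Y$ whose time differs by at least $n$ from those of both ends and lies between them. As $y\in[n]C$, the chain would meet $[2r]C\subseteq N_{i+1}$, which is impossible. This proves the claim.

A chain of displacement greater than $3n$ contains an increasing one whose displacement lies in $(3n,3n+2r]$. So the claim says that finitely many intersections of translates of the compact set $U_i$ are empty. It therefore holds for a small open neighbourhood $U_i'$ of $U_i$, which we choose with $\partial U_i'\cap T_i=\emptyset$.

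\emph{Fourth step: construction of $\varphi$.} Choose an open set $O_i\supseteq[r]A_i$, disjoint from $[3n+3r]B_i$, with $\partial O_i\cap T_i=\emptyset$. Let $S_i$ be its saturation along $U_i'$, for $R=\{-r,\dots,r\}$. Then $S_i$ contains $[r]A_i$ and misses $[r]B_i$, and $\partial S_i\cap T_i=\emptyset$.

Every $y\in Y$ lies in $U_i\cap T_i$ for some $i$. So it has a closed neighbourhood $G$ such that $[r]G$ is contained in $S_i$ or disjoint from $S_i$. Cover $Y$ by finitely many such sets $G$, and add each to $A_i$ or $B_i$ accordingly. Now the $A_i$ and $B_i$ cover $T$, and $[r]A_i\cap[r]B_i=\emptyset$.

Take a continuous $u_i\colon T\to[-1,1]$ which is $1$ on $[r]A_i$ and $-1$ on $[r]B_i$, and put
\[
 \varphi_i=f_i+\frac2{2r+1}\sum_{|j|\le r}u_i\circ\tau^j .
\]
On $A_i$ we have $f_i>-1$ and hence $\varphi_i>1$. Similarly $\varphi_i<-1$ on $B_i$. So $|\varphi|\geq 1$, and the other two estimates follow directly from the formula.
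\end{proof}

Every countable elementary amenable group is obtained from the trivial group by transfinitely iterating two operations: increasing unions, and passing from $N$ to a group $\Gamma \rhd N$ with $\Gamma/N$ finite or infinite cyclic. The Hirsch length $h$ is $0$ for finite groups and $1$ for $\Zz$. It is additive in extensions and is given by the supremum for increasing unions. Moreover, $h(\Gamma)\le\cd_\Qz\Gamma$. For these facts we refer to \cite{Hi}.

\begin{proposition}\label{dimXi}
If $\Gamma$ is elementary amenable and $X$ is a compact metrizable $\Gamma$-space, then $\dim\Xi_\Gamma(X)\le\dim X+h(\Gamma)$.
\end{proposition}

\begin{proof}
We may assume that $d=\dim X+h(\Gamma)$ is finite. We have to solve \eqref{E} for a self-adjoint $(d+1)$-tuple $f$ in $(C(X)_\cU)^\Gamma$. By the usual diagonal argument in ultrapowers, it suffices to find solutions in $C(X)_\cU$ which are arbitrarily close to being invariant under any given finite subset of $\Gamma$.

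We use induction over the construction of $\Gamma$. For the trivial group, solve \eqref{E} termwise in $C(X)$. If $\Gamma$ is an increasing union of groups $\Gamma_j$, the induction hypothesis gives $\Gamma_j$-invariant solutions for all $j$.

Finally, let $\Gamma/N$ be finite or infinite cyclic, and assume that $\dim\Xi_N(X)\le k=\dim X+h(N)$. There is a separable unital $\Gamma/N$-invariant subalgebra $C(T)\subseteq(C(X)_\cU)^N$ which contains $f$ and has $\dim T\le k$. To obtain it, repeatedly adjoin solutions of \eqref{E} for a countable dense set of $(k+1)$-tuples, together with their translates, and take the closure of the union. If $\Gamma/N$ is finite, then $d=k$, and we solve \eqref{E} on the orbit space of $T$. If $\Gamma/N=\Zz$, then $d=k+1$, and Lemma~\ref{Z} gives the required almost invariant solutions.
\end{proof}

\begin{theorem}\label{EA}
Let $\Gamma$ be elementary amenable. If $h(\Gamma)<\infty$, then every system $\Gamma\acts\Omega$ has an independent resolution of length at most $h(\Gamma)+1$ with finite stabilizers. If $h(\Gamma)=\infty$, then $\Gamma\acts I\setminus\{0,1\}$ has no independent resolution of finite length.
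\end{theorem}

\begin{proof}
Suppose that $d=h(\Gamma)$ is finite. Choose continuous functions $f_i$ on $\Xi(I^{d+1})$ with values $-3$ on $\Xi(\{t_i=0\})$ and $3$ on $\Xi(\{t_i=1\})$. By Proposition~\ref{dimXi} we can solve \eqref{E}, so Lemma~\ref{slow} gives $\cut(\Gamma)\le d$. Now apply Theorem~\ref{main}.

If $h(\Gamma)=\infty$, then $\cd_\Qz\Gamma=\infty$. So $\cut(\Gamma)=\infty$ by Corollary~\ref{cd}, and Proposition~\ref{converse} applies.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Lower bounds}

The modules in an independent resolution need not be projective, since arbitrary stabilizers are allowed. The ring structure nevertheless allows a comparison with the canonical resolution of \cite[Remark~3.22]{CEL}. We write $\pd$ for projective dimension.

\begin{lemma}\label{lower}
Let $\Lambda\subseteq\Gamma$ be a torsionfree subgroup. Let $Y\neq\emptyset$ be a compact $\Lambda$-system in which no $g\ne1$ leaves a clopen set other than $\emptyset$ and $Y$ invariant. Put $M=C(Y,\Zz)/\Zz1$. Suppose that there is a $\Lambda$-equivariant ring homomorphism $C_c(\Omega,\Zz)\to C(Y,\Zz)$ such that the induced map to $M$ is a split surjection of $\Zz\Lambda$-modules. Then $\ell(\Gamma\acts\Omega)\ge\pd_{\Zz\Lambda}M$.
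\end{lemma}

\begin{proof}
Put $J_0=C(Y,\Zz)$. Recursively, let $E_k'$ be the semilattice of all idempotents in $J_k$, let $P_k=\Zz_0[E_k']$, and let $J_{k+1}$ be the kernel of the canonical map $P_k\to J_k$. Each $J_k$ is of the form $C_c(U,\Zz)$, so these maps are onto.

The group $\Lambda$ acts freely on the basis of $P_0$ apart from the element $[Y]$. As $\Lambda$ is torsionfree, an element of $P_0$ fixed by some $g\ne1$ is a multiple of $[Y]$. So no non-zero element of $J_1$ is fixed by any $g\ne1$, and $P_1$ is a free $\Zz\Lambda$-module. In the same way, all $P_k$ with $k\ge1$ are free. Thus $\bar P=P/\Zz[Y]$ is a free resolution of $M$.

Take an independent resolution of length $n$, and put $A_k=\Zz_0[E_k]$. The given homomorphism lifts to a chain map $A\to P$ of $\Lambda$-equivariant ring homomorphisms. Indeed, once the lift is defined below degree $k$, it yields a ring homomorphism $A_k\to J_k$. This restricts to a semilattice homomorphism $E_k\to E_k'$, which defines the lift in degree $k$. As $\bar P$ is free, the splitting $M\to C_c(\Omega,\Zz)$ lifts to a chain map of modules $\bar P\to A$. The composition $\bar P\to A\to\bar P$ lifts the identity of $M$ and vanishes in degree $n+1$. Hence $\Ext^{n+1}_{\Zz\Lambda}(M,-)=0$.
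\end{proof}

By the universal coefficient theorem, $\Ext^{j+1}_{\Zz\Lambda}(M,A)$ contains $\Ext_\Zz(H_j(\Lambda,M),A)$ for every trivial module $A$. Therefore, for any module $M$,
\begin{equation}\label{UCT}
 \pd_{\Zz\Lambda}M\ge j+1\quad\text{if }H_j(\Lambda,M)\text{ is not free abelian}.
\end{equation}

\begin{lemma}\label{fixed}
For a normal subgroup $N$ of $\Gamma$, we have $\ell(\Gamma/N\acts\Omega^N)\le\ell(\Gamma\acts\Omega)$.
\end{lemma}

\begin{proof}
Passing to $N$-fixed points preserves \eqref{top}. So it suffices to show that $(\widehat E)^N$ comes from a $\Gamma/N$-semilattice. Let $E'$ consist of the restrictions to $(\widehat E)^N$ of the functions $e\in E$. They generate $C_0((\widehat E)^N)$. The non-zero ones are distinct non-zero characters of the semigroup $(\widehat E)^N\cup\{0\}$ under pointwise multiplication, hence linearly independent. Thus $C^*_u(E')\to C_0((\widehat E)^N)$ is onto, and it is injective on the span of every finite subsemilattice. So it is an isomorphism.
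\end{proof}

\subsection{Translations of the line}

Fix $d\ge0$ and an embedding of $\Gamma=\Zz[\frac12]^{d+1}$ into $\Rz$. Let $\Omega$ be the spectrum of the C*-algebra generated by the functions $1_{[a,b)}$ with $a<b$ in $\Gamma$. This is the line with the points of $\Gamma$ doubled. The group acts by translations, and the canonical map $\Omega\to\Rz$ is proper and equivariant.

\begin{theorem}\label{sharp}
This system has $\cut(\Gamma\acts\Omega)=\dad(\Gamma\acts\Omega)=d$ and $\ell(\Gamma\acts\Omega)=d+1$.
\end{theorem}

\begin{proof}
A finite set $F\subseteq\Gamma$ lies in a subgroup $\Zz\gamma\oplus\Zz^d$ with $\gamma\neq 0$. The group $\Zz^d$ acts freely on the compact totally disconnected space $\Omega/\Zz\gamma$. Every such action has $\dad\le d$ by \cite[Theorem~1.3]{CJMST}. Pull back a corresponding cover to $\Omega$, and intersect it with a compact open set. For an $F$-chain in one of the resulting sets, the displacement is a bounded real number whose component in $\Zz^d$ lies in a finite set. So there are only finitely many displacements, and $\dad(\Gamma\acts\Omega)\le d$.

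No non-empty compact subset of $\Omega$ is invariant under a non-zero translation. So Lemma~\ref{lower} applies with $\Lambda=\Gamma$ and $Y=\Omega^+$. The map $1_{[a,b)}\mapsto[b]-[a]$ identifies $M\cong C_c(\Omega,\Zz)$ with the augmentation ideal of $\Zz\Gamma$. Hence $H_d(\Gamma,M)\cong H_{d+1}(\Gamma,\Zz)\cong\bigwedge^{d+1}\Gamma\cong\Zz[\frac12]$. By \eqref{UCT} we get $\ell\ge d+1$. Theorem~\ref{main} and Corollary~\ref{dad} now give all equalities.
\end{proof}

\subsection{Height functions and shifts of finite type}

Let $\Gamma$ be generated by a finite set $\Sigma$. Let $G$ be either the group of $2$-adic integers or $\Zz/m\Zz$ with $m\ge3$. Consider the compact system
\[
 Y(\Gamma,G)=\{a\in G^\Gamma: a(gs)-a(g)\in\{0,\pm1\}\text{ for all }g\in\Gamma,\ s\in\Sigma\}.
\]
For finite $G$, this is a shift of finite type. We refer to \cite[Chapter~VIII]{Br} for Poincar\'e duality groups.

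\begin{lemma}\label{height}
Let $\Lambda\subseteq\Gamma$ be an orientable Poincar\'e duality group of dimension $n\ge1$, and put $Y=Y(\Gamma,G)$.
\begin{itemize}
\item[(i)] If $G=\Zz/m\Zz$ and $\Gamma$ has a presentation on $\Sigma$ with relators of length less than $m$, then $\ell(\Gamma\acts Y)\ge n-1$.
\item[(ii)] If $G$ is the group of $2$-adic integers, then $\ell(\Gamma\acts Y)\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases, the increments of $a\in Y$ along a relator add up to zero in $\Zz$. So $a=a(1)+\tilde a$ for a unique function $\tilde a\colon\Gamma\to\Zz$ which vanishes at $1$ and is $1$-Lipschitz for the word metric $\rho$.

Let $f$ be a locally constant function on $Y$ which is invariant under an element $g$ of infinite order. Say $f(a)$ depends only on $a|_F$, with $F$ finite and non-empty. For every large integer $j$, the function
\[
 a'=a(1)+\min\Big(j,\ \min_{x\in F}\big(\tilde a(x)+\rho(x,\cdot)\big)\Big)
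\]
lies in $Y$, agrees with $a$ on $F$, and equals $a(1)+j$ outside a finite set. Applying high powers of $g$ to $a'$, we see that $f(a)$ is the value of $f$ at the constant function $a(1)+j$. These constants are dense in $G$, so $f(a)=f(0)$. Evaluation at the fixed point $0$ splits $C(Y,\Zz)$ as $\Zz1\oplus M$, where $M=\{f:f(0)=0\}$. Hence Lemma~\ref{lower} gives $\ell(\Gamma\acts Y)\ge\pd_{\Zz\Lambda}M$.

The formula $c(g)(a)=\tilde a(g)$ defines a cocycle $c\colon\Lambda\to M$. Its class in $H^1(\Lambda,M)\cong H_{n-1}(\Lambda,M)$ is non-zero, because coboundaries are uniformly bounded, while $c(g)(a)=\rho(1,g)$ for $a=\rho(1,\cdot)$. This proves (i).

In case (ii), let $r_k(a)\in\{0,\dots,2^k-1\}$ be the residue of $a(1)$ modulo $2^k$. Then $r_k\in M$, and $c(g)-(gr_k-r_k)$ is divisible by $2^k$. So the non-zero class of $c$ is divisible by every power of $2$, and $H_{n-1}(\Lambda,M)$ is not free abelian. Now apply \eqref{UCT}.
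\end{proof}

\begin{theorem}\label{SFT}
\leavevmode
\begin{itemize}
\item[(i)] If $\Gamma$ is virtually polycyclic, then $h(\Gamma)\le\sup_\Omega\ell(\Gamma\acts\Omega)\le h(\Gamma)+1$. In particular, every subshift over $\Zz^d$ has $\ell\le d+1$.
\item[(ii)] The shift of finite type $Y(F_2,\Zz/15\Zz)$, formed with two free generators, has no independent resolution of finite length.
\end{itemize}
\end{theorem}

\begin{proof}
A virtually polycyclic group has a subgroup of finite index which is an orientable Poincar\'e duality group of dimension $h(\Gamma)$. So (i) follows from Lemma~\ref{height}(ii) and Theorem~\ref{EA}.

Thompson's group $F$ has a presentation with two generators and two relators of lengths $10$ and $14$, and it contains $\Zz^n$ for every $n$ (see \cite{CFP}). Write $F=F_2/N$ accordingly. The $N$-fixed points of $Y(F_2,\Zz/15\Zz)$ form the system $Y(F,\Zz/15\Zz)$, which has $\ell=\infty$ by Lemma~\ref{height}(i). Now (ii) follows from Lemma~\ref{fixed}.
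\end{proof}

A point has $\ell=0$. So Theorems~\ref{sharp} and \ref{SFT} show that $\ell$ takes every value in $\{0,1,\dots,\infty\}$.

\begin{question}
For $d\ge1$, is the largest value of $\ell$ for actions of $\Zz^d$ equal to $d$ or to $d+1$?
\end{question}

\end{document}
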